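# A short proof of Katada's theorem on the Albanese homology of $\mathrm{IA}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katada showed that for $n\ge 3i$ the $i$-th Albanese homology of $\mathrm{IA}_n$ contains an explicit representation $W_i$ of $\mathrm{GL}_n(\mathbb Q)$. We give a short proof in the same range. Her detecting map is multiplicative on cycles with disjoint supports, so it suffices to find the leading terms of one family of cycles. That computation is a Laplace expansion. We also point out a projection missing from the printed statement, and give a short proof of the matching upper bound.

## 1. Introduction

Let $\mathrm{IA}_n$ be the group of automorphisms of the free group $\langle x_1,\dots,x_n\rangle$ that act trivially on its abelianization. Let $H$ be the rational abelianization, with basis $e_a=[x_a]$. Put $G=\mathrm{GL}_n(\mathbb Q)$ and $U=\mathrm{Hom}(H,\Lambda^2H)$.

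The Johnson homomorphism $\tau:\mathrm{IA}_n\to U$ is given by $\tau(f)e_a=[f(x_a)x_a^{-1}]$, where $xyx^{-1}y^{-1}$ has class $[x]\wedge[y]$. It identifies $H_1(\mathrm{IA}_n;\mathbb Q)$ with $U$ (Bachmuth, Formanek, Cohen–Pakianathan, Farb, Kawazumi; see [Kw1]). The *Albanese homology* is
$$A_i=\operatorname{im}\big(\tau_*:H_i(\mathrm{IA}_n;\mathbb Q)\to\Lambda^iU\big).$$
It is $G$-stable, because its stabilizer is Zariski closed and contains $\mathrm{GL}_n(\mathbb Z)$ and the scalars. If $f_1,\dots,f_i\in\mathrm{IA}_n$ commute, the fundamental class of $\mathbb Z^i$ gives the *abelian cycle* $\tau(f_1)\wedge\dots\wedge\tau(f_i)\in A_i$.

### The theorems

Katada [K1] defines a graded-commutative algebra $S$ generated by "trees" and "wheels", a traceless part $W_i\subset S_i$, and a $G$-map $F_i:\Lambda^iU\to S_i$. We recall these in §2. Let $\pi:S_i\to W_i$ be the canonical projection. A superscript $l$ denotes the component with exactly $l$ tree factors.

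**Theorem A** ([K1, Theorem 6.1]). *Let $i\geq1$ and $n\ge3i$. Then:*

1. *$\pi F_i(A_i)=W_i$. In particular, $W_i$ is isomorphic to a direct summand of $A_i$.*
2. *$F_i^l(A_i)\supset W_i^l$ for every $l$.*

In [K1] the theorem is printed as "$F_i(A_i)\supset W_i$". Read literally, that inclusion is false for $i\ge2$, as the remark at the end of §2 shows. Statement (2) is what the proof in [K1] establishes, and (1) gives the subquotient announced and used there. The map $F_i$, the representation $W_i$ and the range are exactly Katada's.

**Theorem B** ([K2], with the same correction). *For $n\ge 3i$, the map $\pi F_i:A_i\to W_i$ is also injective.*

### Previous work

The isomorphism $A_i\cong W_i$ is due to Pettet [P] for $i=2$ and to Katada [K1] for $i=3$. Katada then proved it for $n\gg i$ in the appendix to Lindell's paper [L2], and for $n\ge3i$ in [K2]. These later proofs quote Theorem A. The original proof is the only proof of Theorem A that I know.

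### What is new

The contribution is the proof. It compares with the proof of Theorem A in [K1, §§2–4, 6] as follows.

| Step | In [K1] | Here |
|---|---|---|
| Cycles | two families of commuting automorphisms | one family |
| Evaluation | enumeration of basis tensors and a sign induction, then a similar computation for the second family | one Laplace expansion, giving trees and wheels together |
| Separating the summands of $W_i$ | a partial order on pairs of partitions, a vanishing lemma, and a comparison of irreducible constituents | a product formula and one integer grading |
| Generating a summand | the highest weight vectors of mixed tensors from [B+] | the first fundamental theorem |

The commuting automorphisms and the transvection used below are taken from [K1], which builds on Lindell's use of abelian cycles for Torelli groups [L1]. The vanishing behind Lemma 2 appears in [K1] and in [Kw2], where Kawazumi uses it to prove that the wheel classes are independent.

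Theorem A is proved in §§2–3. The upper bound in §4 is not needed for it.

We use two classical facts about $G$ [W]. The first is that its algebraic representations are completely reducible. The second is the first fundamental theorem of invariant theory. Write $H^{p,q}=H^{\otimes p}\otimes(H^*)^{\otimes q}$.

**(FFT)** Every $G$-map $H^{p,q}\to H^{r,s}$ is a linear combination of maps of the following form: contract some pairs of factors $H,H^*$, insert some copies of $\sum_a e_a\otimes e_a^*$, and permute the factors.

## 2. Definitions

### Traceless tensors

Let $T_{p,q}\subset H^{p,q}$ be the common kernel of all contractions $H^{p,q}\to H^{p-1,q-1}$.

**Lemma 1.** *(a) $T_{p,q}$ is a sum of isotypic components of $H^{p,q}$.*

*(b) Any basis tensor $e=e_{a_1}\otimes\dots\otimes e_{a_p}\otimes e^*_{b_1}\otimes\dots\otimes e^*_{b_q}$ whose $p+q$ indices are distinct generates $T_{p,q}$ as a $G$-module.*

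*Proof.* We use Weyl's classical argument for traceless tensors. Any $G$-map $\phi:T_{p,q}\to H^{p,q}$ extends to $H^{p,q}$, so (FFT) applies to it. The terms with a contraction vanish on $T_{p,q}$, and the other terms are permutations. Hence $\phi=\sum_\sigma a_\sigma\sigma$, with $\sigma\in\mathfrak S_p\times\mathfrak S_q$. In particular, every such $\phi$ has image in $T_{p,q}$, which proves (a).

For (b), take $\phi$ to be an equivariant projection of $T_{p,q}$ whose kernel is the submodule generated by $e$. Then $\sum a_\sigma\,\sigma e=0$. The $\sigma e$ are distinct basis tensors, so every $a_\sigma$ is zero. Thus $\phi=0$. ∎

### The algebra $S$ and its traceless part

For $1\le k<n$, contraction maps $\Lambda^{k+1}H\otimes H^*$ onto $\Lambda^kH$. This gives a decomposition
$$\Lambda^{k+1}H\otimes H^*\cong U_k^{\rm tree}\oplus U_k^{\rm wheel},$$
where $U_k^{\rm tree}$ is the kernel and $U_k^{\rm wheel}=\Lambda^kH$. Let $S$ be the free graded-commutative algebra on these spaces, placed in degree $k$. Its degree $i$ part $S_i$ is the direct sum of the spaces
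$$S(\mu,\nu)=U^{\rm tree}_{\mu_1}\cdots U^{\rm tree}_{\mu_l}\,U^{\rm wheel}_{\nu_1}\cdots U^{\rm wheel}_{\nu_m}$$
over pairs of partitions with $|\mu|+|\nu|=i$.

Multiplying the natural surjections $H^{k+1,1}\to U_k^{\rm tree}$ and $H^{k,0}\to U_k^{\rm wheel}$ gives a surjection $\rho_{\mu\nu}:H^{i+l,l}\to S(\mu,\nu)$. As in [K1, §6.1], the traceless part is
$$W(\mu,\nu)=\rho_{\mu\nu}(T_{i+l,l}),\qquad W_i=\bigoplus_{\mu,\nu} W(\mu,\nu).$$

Let $S_i^l$ and $W_i^l$ be the sums over those $(\mu,\nu)$ for which $\mu$ has $l$ parts. On $S_i^l$, define $\pi$ as the projection onto the isotypic components whose types occur in $T_{i+l,l}$. By Lemma 1(a), $\pi$ projects each $S(\mu,\nu)$ onto $W(\mu,\nu)$.

### The map $F$

For vectors in any space, put
$$\mathrm{Alt}(v_1\wedge\dots\wedge v_k)=\sum_{\sigma\in\mathfrak S_k}\operatorname{sgn}(\sigma)\,v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(k)}.$$
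Write $v_J$ for the wedge of the $v_j$, $j\in J$, in increasing order. Using $\mathrm{Alt}$, regard each $u\in U$ as a map $H\to H\otimes H$. Define $R:\Lambda^kU\to\mathrm{Hom}(H,H^{\otimes(k+1)})=H^{k+1,1}$ by
$$R(u_1\wedge\dots\wedge u_k)=\sum_{\sigma\in\mathfrak S_k}\operatorname{sgn}(\sigma)\,(1^{\otimes(k-1)}\otimes u_{\sigma(k)})\cdots(1\otimes u_{\sigma(2)})\,u_{\sigma(1)}.\tag{1}$$

For $x\in\Lambda^kU$, Katada's tree and wheel contractions are as follows.

- $t(x)$ is the image of $R(x)$ in $U_k^{\rm tree}$.
- $w(x)\in U_k^{\rm wheel}$ is obtained from $R(x)$ by contracting $H^*$ with the last factor $H$ and wedging the other factors.

Put $c=t+w$. Define $F=\bigoplus F_i$ by
$$F(u_1\wedge\dots\wedge u_i)=\sum_{\{J_1,\dots,J_r\}}\pm\,c(u_{J_1})\cdots c(u_{J_r}).\tag{2}$$
The sum runs over the set partitions of $\{1,\dots,i\}$. The sign is determined by $u_1\wedge\dots\wedge u_i=\pm\, u_{J_1}\wedge\dots\wedge u_{J_r}$.

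This is the map of [K1, §6.1]. There, the $(\mu,\nu)$-component is written as a sum over all orderings of the $u_j$, cut into consecutive blocks of sizes $\mu_1,\dots,\nu_m$. That sum is divided by the number of permutations of blocks of the same kind and size. Grouping the orderings by their blocks gives (2).

**Remark (why $\pi$ is needed).** In degree one, $c:U\to U_1^{\rm tree}\oplus U_1^{\rm wheel}$ is an isomorphism. By (2), the component of $F_i$ in $\Lambda^i(U_1^{\rm tree}\oplus U_1^{\rm wheel})$ is $\Lambda^ic$. So this component is nonzero for every nonzero element of $F_i(\Lambda^iU)$. For $i\ge2$, however, it is zero on the nonzero subspace $U_i^{\rm tree}\oplus U_i^{\rm wheel}\subset W_i$. Thus even $F_i(\Lambda^iU)$ does not contain $W_i$.

## 3. Proof of Theorem A

Say that an element of $\Lambda^*U$ is *supported on* $B\subset\{1,\dots,n\}$ if it can be written using only the $e_a$ and $e_a^*$ with $a\in B$.

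**Lemma 2.** *If $x$ and $y$ are supported on disjoint sets, then $F(x\wedge y)=F(x)F(y)$.*

*Proof.* We may assume that $x$ and $y$ are wedges of elements of $U$ supported on these sets. If $u,v\in U$ have disjoint supports, then $(1\otimes u)v=0$. Suppose that a block $J$ in (2) contains factors of both $x$ and $y$. Every ordering of $J$ has a factor of $x$ adjacent to a factor of $y$, so $R(u_J)=0$ and $c(u_J)=0$. The remaining terms of (2) are those of $F(x)F(y)$. ∎

Relabel any $k+1$ of the indices as $0,\dots,k$. For $1\le j\le k$, let $h_j\in\mathrm{IA}_n$ send $x_a$ to $x_jx_ax_j^{-1}$ for $0\le a<j$ and fix the other generators.

These automorphisms commute. Indeed, for $j'<j$, the automorphism $h_{j'}$ preserves $\langle x_0,\dots,x_{j-1}\rangle$ and fixes the remaining generators, while $h_j$ conjugates that whole subgroup by $x_j$.

The map $u_j=\tau(h_j)$ sends $e_a$ to $e_j\otimes e_a-e_a\otimes e_j$ for $0\le a<j$, and kills the other basis vectors. Put
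$$\alpha_k=u_1\wedge\dots\wedge u_k.$$

**Lemma 3.** $R(\alpha_k)=\mathrm{Alt}(e_1\wedge\dots\wedge e_k\wedge e_0)\otimes e_0^*$.

*Proof.* Let $J=\{j_1<\dots<j_r\}\subset\{1,\dots,k\}$ and $0\le a\le k$. We show by induction on $r$ that
$$R(u_J)e_a=\begin{cases}\mathrm{Alt}(e_J\wedge e_a)&\text{if }a<j_1,\\ 0&\text{if }a\ge j_1.\end{cases}$$
For $r=1$ this is the formula for $u_j$. For $r>1$, grouping the terms of (1) by $\sigma(1)$ gives
$$R(u_J)e_a=\sum_{s:\ j_s>a}(-1)^{s-1}\Big(e_{j_s}\otimes R(u_{J\setminus j_s})e_a-e_a\otimes R(u_{J\setminus j_s})e_{j_s}\Big).$$
If $a\ge j_1$, then only $s>1$ occurs, and every term vanishes by induction. If $a<j_1$, then every $s$ occurs, and the second term in the bracket survives only for $s=1$. We obtain
$$\sum_{s=1}^r(-1)^{s-1}e_{j_s}\otimes\mathrm{Alt}(e_{J\setminus j_s}\wedge e_a)+(-1)^r e_a\otimes\mathrm{Alt}(e_J).$$
This is the Laplace expansion of $\mathrm{Alt}(e_J\wedge e_a)$ along its first factor. ∎

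Now take one more index, labelled $k+1$. Let $g\in G$ send $e_{k+1}$ to $e_{k+1}+e_0$ and fix the other basis vectors, so that $(1-g)e_0^*=e_{k+1}^*$. Put $\beta_k=(1-g)\alpha_k$, which is supported on $\{0,\dots,k+1\}$. By equivariance,
$$R(\beta_k)=\mathrm{Alt}(e_1\wedge\dots\wedge e_k\wedge e_0)\otimes e_{k+1}^*.$$
This tensor is traceless, so $w(\beta_k)=0$.

Give the algebra $S$ a second grading, called *height*, in which **every wheel has height 2 and every tree has height 3**. In (2), all terms with more than one block have height at least $4$. Therefore
$$\begin{aligned}F(\alpha_k)&=k!\,\underbrace{e_1\wedge\dots\wedge e_k}_{\in\, U_k^{\rm wheel}}+(\text{terms of greater height}),\\ F(\beta_k)&=(k+1)!\,\underbrace{(e_1\wedge\dots\wedge e_k\wedge e_0)\otimes e^*_{k+1}}_{\in\, U_k^{\rm tree}}+(\text{terms of greater height}).\end{aligned}\tag{3}$$

*Proof of Theorem A.* Let $M=\pi F_i(A_i)$, a submodule of $W_i$. We show that $W(\mu,\nu)\subset M$ by descending induction on its height $3l+2m$, where $\mu$ has $l$ parts and $\nu$ has $m$ parts.

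Choose disjoint sets of indices, of sizes $\mu_1+2,\dots,\mu_l+2$ and $\nu_1+1,\dots,\nu_m+1$. This is possible because their total size is $i+2l+m\le3i\le n$. Place one factor on each set to form
$$z=\beta_{\mu_1}\wedge\dots\wedge\beta_{\mu_l}\wedge\alpha_{\nu_1}\wedge\dots\wedge\alpha_{\nu_m}.$$
Replacing each $\beta$ by its $\alpha$ gives an abelian cycle $z_0$, since automorphisms involving disjoint sets of generators commute. We have $z=(1-g_1)\cdots(1-g_l)z_0$, where $g_j$ is the transvection on the $j$-th set. Hence $z\in A_i$.

By Lemma 2 and (3),
$$F(z)=C\,\rho_{\mu\nu}(e)+(\text{terms of greater height}),$$
where $C=\prod_j(\mu_j+1)!\prod_j\nu_j!\neq0$ and $e\in H^{i+l,l}$ is a basis tensor with distinct indices.

Apply $\pi$. It fixes $\rho_{\mu\nu}(e)$, and by induction it sends the terms of greater height into $M$. So $\rho_{\mu\nu}(e)\in M$. By Lemma 1(b), this element generates $W(\mu,\nu)$. This completes the induction and proves part 1.

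On $S_i^l$ the map $\pi$ is an isotypic projection, so it preserves every submodule. Hence $F_i^l(A_i)\supset\pi F_i^l(A_i)=W_i^l$, which is part 2. ∎

## 4. Proof of Theorem B

We use Kawazumi's quadratic relation [Kw1], which we reprove. The graph reduction below is that of Lindell [L2, §6], following Kupers and Randal-Williams [KR]. A minimality argument replaces the multiplicity count with wheeled PROPs in [K2].

For $u,v\in\mathrm{Hom}(H,H\otimes H)=H^{2,1}$, put
$$b(u\otimes v)=(u\otimes1)v+(1\otimes u)v\in H^{3,1}.$$

**Lemma 4.** *For $i\ge2$, the map $b\otimes\mathrm{id}$ vanishes on $\mathrm{Alt}(A_i)\subset(H^{2,1})^{\otimes i}$.*

*Proof.* Through the Magnus expansion $x_a\mapsto1+e_a$, the group $\mathrm{IA}_n$ acts by algebra automorphisms on the completed tensor algebra of $H$. An element $f$ acts on $v\in H$ by
$$v\mapsto v+\tau(f)v+\tau_2(f)v+\cdots,\qquad \tau_2(f)\in H^{3,1}.$$
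Comparing cubic terms in a composite gives
$$\tau_2(ff')-\tau_2(f)-\tau_2(f')=b(\tau(f)\otimes\tau(f')).$$
So $b_*(\tau\cup\tau)$ is a coboundary, and hence so is $(b\otimes\mathrm{id})_*\tau^{\cup i}$. Finally, the value of $\tau^{\cup i}$ on a class $\zeta\in H_i(\mathrm{IA}_n;\mathbb Q)$ is $\pm\mathrm{Alt}(\tau_*\zeta)$. This follows by naturality from the formula for cup products on a torus. ∎

*Proof of Theorem B.* Let $V\subset A_i$ be an irreducible submodule. It suffices to show that $\pi F_i(V)\ne0$.

**Step 1: a graph detects $V$.** Choose the least $q\ge0$ for which there is a nonzero $G$-map $V\to H^{i+q,q}$. Such a map exists for $q=i$, namely $\mathrm{Alt}$. By minimality, every $G$-map $V\to H^{i+q,q}$ has traceless image.

By complete reducibility, some map $\Gamma:(H^{2,1})^{\otimes i}\to H^{i+q,q}$ of the form listed in (FFT) is nonzero on $\mathrm{Alt}(V)$. By minimality again, $\Gamma$ involves no insertion.

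Draw $\Gamma$ as a graph. Each factor $\mathrm{Hom}(H,H\otimes H)$ is a vertex with one input, a left output and a right output. Each contraction joins an output to an input. The following moves change the restriction of $\Gamma$ to $\mathrm{Alt}(V)$ only by a sign:

- renumbering the vertices;
- exchanging the two outputs of a vertex;
- replacing $(u\otimes1)v$ by $(1\otimes u)v$ at two distinct vertices $u,v$ (Lemma 4).

**Step 2: straighten the graph.** Every vertex has a single input. So each component either is a tree with one free input, or has no free input and exactly one directed cycle.

In a tree, let the *spine* be the path that starts at the free input and always takes the right output. In the other case, let the spine be the cycle, and exchange outputs so that it uses only right outputs.

If the left output of a spine vertex $v$ feeds a vertex $u$, then $u$ is off the spine, and the third move inserts it into the spine. Repeat this until every vertex lies on a spine. Each component is then either an *open comb*
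$$(1^{\otimes(k-1)}\otimes u_k)\cdots(1\otimes u_2)u_1,$$
or a *closed comb*, in which the last output is joined to the input. After reordering factors, $\Gamma$ is a tensor product of open combs of sizes $\mu_1\ge\dots\ge\mu_q$ and closed combs of sizes $\nu_1\ge\dots\ge\nu_m$.

**Step 3: compare with $F$.** Pick $x\in V$ with $y=\Gamma(\mathrm{Alt}\,x)\ne0$. By (1) and (2), $\rho_{\mu\nu}(y)$ is a positive integer multiple of the $(\mu,\nu)$-component of $F_i(x)$. It lies in $W(\mu,\nu)$, since $y$ is traceless. It remains to show that $\rho_{\mu\nu}(y)\ne0$.

On traceless tensors, the projections $\Lambda^{k+1}H\otimes H^*\to U_k^{\rm tree}$ have no effect. So on such tensors $\rho_{\mu\nu}$ is just the passage to coinvariants for a finite group of signed permutations. This group is generated by two kinds of element:

- the interchange of two combs of the same kind and size $k$, with sign $(-1)^k$;
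- the interchange of two consecutive free outputs of one comb, with sign $-1$.

The first kind fixes $y$, because interchanging two blocks of $k$ factors multiplies $\mathrm{Alt}\,x$ by $(-1)^{k^2}$.

The second kind also fixes $y$. The last two outputs of an open comb belong to one vertex, so $y$ is antisymmetric in them. Any other consecutive pair consists of the first two outputs of some $(1\otimes u)v$. Lemma 4 replaces this by $-(u\otimes1)v$, which is antisymmetric in those two outputs.

Over $\mathbb Q$, the invariants of a finite group inject into its coinvariants. Hence $\rho_{\mu\nu}(y)\ne0$, and so $\pi F_i(x)\neq0$. ∎

Together, Theorems A and B give $A_i\cong W_i$ for $n\ge3i$. The case $i=3$ recovers the isomorphism $A_3\cong W_3$ for $n\ge9$ of [K1], without the computations in its Appendix B.
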